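\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{hyp}[lem]{Hypothesis}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\HH{\mathcal{H}^{n-1}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\sig{\overline{\sigma}}
\def\Wh{\widehat{W}}
\def\loc{\mathrm{loc}}

\begin{document}

\title{Two-component Bose--Einstein condensates:\\
the full range of the sharp interface limit\\ and the shape of the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gross--Pitaevskii energy of a two-component condensate with intracomponent coupling $\eps^{-2}$ and intercomponent coupling $(1+\beta)\eps^{-2}$. We show that, once normalised, it $\Gamma$-converges to a weighted perimeter as soon as $\beta/\eps^2\to+\infty$. This range is optimal, and the trap may be any locally Lipschitz confining potential. For the harmonic trap we then solve the limiting isoperimetric problem in every dimension and for all masses. The minimiser is unique up to rotation and is never radial. It is a half-ball for equal masses, and in the plane its interface is an arc of hypocycloid.
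\end{abstract}

\section{Introduction}

Let $V\ge0$ be a trapping potential on $\R^n$, $n\ge1$. For $\eps>0$, denote by $\eta_\eps$ the positive minimiser, among functions with $\|\eta\|_2=1$, of
\[
E_\eps(\eta):=\frac12\int_{\R^n}|\nabla\eta|^2+\frac1{\eps^2}V|\eta|^2+\frac1{2\eps^2}|\eta|^4\,dx .
\]
Fix $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$. For $\beta>0$, a ground state of the two-component condensate is a minimiser of
\[
\E_{\eps,\beta}(u_1,u_2):=E_\eps(u_1)+E_\eps(u_2)+\frac{1+\beta}{2\eps^2}\int_{\R^n}|u_1|^2|u_2|^2\,dx
\]
under the constraints $\|u_j\|_2^2=\alpha_j$. In terms of $w=(|u_1|,|u_2|)/\eta_\eps$, which takes values in $\Q:=[0,\infty)^2$, this amounts to minimising
\begin{equation}\label{defF}
\F_{\eps,\beta}(w):=\frac12\int_{\R^n}\eta_\eps^2|\nabla w|^2+\frac{\eta_\eps^4}{\eps^2}W_\beta(w)\,dx,
\qquad W_\beta(z):=\frac12(1-|z|^2)^2+\beta z_1^2z_2^2,
\end{equation}
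among \emph{admissible} maps, that is, $w\in H^1_\loc(\R^n;\Q)$ with
\begin{equation}\label{mass}
\int_{\R^n}\eta_\eps^2w_j^2\,dx=\alpha_j,\qquad j=1,2 .
\end{equation}
For $w=v(\cos\frac\varphi2,\sin\frac\varphi2)$, \eqref{defF} is the functional of Goldman and Royo-Letelier \cite{GR}.

Let $\rho:=(\lambda^2-V)_+$ be the Thomas--Fermi density, with $\lambda>0$ such that $\int\rho=1$, and let $\D:=\{\rho>0\}$. For $A\subset\D$ we set
\[
M(A):=\int_A\rho\,dx,\qquad P(A):=\int_\D\rho^{3/2}|D\1_A|,\qquad w_A:=(\1_{\D\setminus A},\1_A).
\]
The surface tension is
\begin{equation}\label{defsig}
\sig_\beta:=\inf\Big\{\frac12\int_\R|\gamma'|^2+W_\beta(\gamma)\,dt\ :\ \gamma:\R\to\Q,\ \gamma(-\infty)=e_1,\ \gamma(+\infty)=e_2\Big\}.
\end{equation}
The main theorem of \cite{GR} says that $\eps\F_{\eps,\beta}$ $\Gamma$-converges to $\sig_\beta P$ when $\beta$ is fixed. It assumes that $\eta_\eps$ converges to $\sqrt\rho$ at algebraic rates \cite[Hypothesis 3.1]{GR}. Our first result lets $\beta$ depend on $\eps$, over the whole range in which a sharp interface forms, and assumes nothing about $\eta_\eps$.

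\begin{hyp}\label{hyp}
The potential $V\ge0$ is continuous and tends to $+\infty$ at infinity. Moreover, $V\in BV_\loc(\R^n)$ (for instance, $V$ is locally Lipschitz) or $\HH(\partial\D)<\infty$.
\end{hyp}

\begin{theo}[$\Gamma$-convergence]\label{thG}
Assume Hypothesis \ref{hyp}. Let $\beta_\eps>0$ satisfy $\beta_\eps/\eps^2\to+\infty$ as $\eps\to0$, and set $\ell_\eps:=\eps/\sig_{\beta_\eps}$. Then $\ell_\eps\F_{\eps,\beta_\eps}$ $\Gamma$-converges to $P$ in the following sense.
\begin{itemize}
\item[(i)] Every sequence of admissible maps $w_\eps$ with $\ell_\eps\F_{\eps,\beta_\eps}(w_\eps)\le C$ has a subsequence for which
\begin{equation}\label{conv}
w_\eps\to w_A\ \text{ in }L^2_\loc(\D)\qquad\text{and}\qquad\eta_\eps w_\eps\to\sqrt\rho\,w_A\ \text{ in }L^2(\R^n),
\end{equation}
where $M(A)=\alpha_2$. Along this subsequence, $\liminf\ell_\eps\F_{\eps,\beta_\eps}(w_\eps)\ge P(A)$.
\item[(ii)] For every $A\subset\D$ with $M(A)=\alpha_2$ and $P(A)<\infty$, there are admissible maps $w_\eps$ satisfying \eqref{conv} and $\limsup\ell_\eps\F_{\eps,\beta_\eps}(w_\eps)\le P(A)$.
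\end{itemize}
The range is optimal: if $\D$ is connected and $\beta_\eps\le C\eps^2$, then no sequence of minimisers converges in $L^1_\loc(\D)$ to a map of the form $w_A$.
\end{theo}

To know what the condensate looks like, one still has to minimise $P$ at fixed $M$. For $V=|x|^2$, a dilation by $\lambda$ turns this into the following problem in the unit ball $B$, where $\alpha=\alpha_2$:
\begin{equation}\label{iso}
I(\alpha):=\min\Big\{\int_B(1-|x|^2)^{3/2}|D\1_A|\ :\ \int_A(1-|x|^2)\,dx=\alpha\int_B(1-|x|^2)\,dx\Big\}.
\end{equation}
Aftalion and Royo-Letelier stated it as an open question in \cite[Section 1.3.1]{AR}. Our second result answers it.

\begin{theo}[Shape of the interface]\label{thS}
For every $n\ge1$ and $\alpha\in(0,1)$, problem \eqref{iso} has a unique minimiser $A_\alpha$, up to orthogonal transformations and null sets. These sets can be placed so that they increase with $\alpha$ and have the following properties.
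\begin{itemize}
\item[(i)] $A_{1/2}=B\cap\{x_1>0\}$, and $A_{1-\alpha}$ is the mirror image of $B\setminus A_\alpha$ in $\{x_1=0\}$.
\item[(ii)] Let $\alpha<1/2$. If $n=1$, then $A_\alpha=(a,1)$ with $a>0$. If $n\ge2$, then $A_\alpha$ is a convex set of revolution about the $x_1$-axis, contained in $\{x_1>0\}$. Its interface $\partial A_\alpha\cap B$ is a smooth, strictly convex $(n-1)$-disc which meets $\partial B$ orthogonally.
\item[(iii)] If $n=2$, the interface is the arc of hypocycloid
\begin{equation}\label{hypo}
x_1+ix_2=e^{-ia\phi}(a\cos\phi+i\sin\phi),\qquad|\phi|<\pi/2,
\end{equation}
where $a\in(-1,1)$ is determined by $\alpha=\frac{15}{16}\int_a^1(1-s^2)^2ds$. Moreover, $I(\alpha)=\frac{3\pi}8(1-a^2)^{5/2}$.
\end{itemize}
\end{theo}

The two theorems together identify the ground states.

\begin{cor}\label{corGS}
Let $V=|x|^2$, $n\ge1$ and $\beta_\eps/\eps^2\to+\infty$. If $(u_{1,\eps},u_{2,\eps})$ are ground states, then there are $O_\eps\in O(n)$ such that
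\[
(|u_{1,\eps}|,|u_{2,\eps}|)\circ O_\eps\to\sqrt\rho\,w_{\lambda A_{\alpha_2}}\qquad\text{in }L^2(\R^n),
\]
and
\[
\min\E_{\eps,\beta_\eps}=E_\eps(\eta_\eps)+\frac{\sig_{\beta_\eps}}{\eps}\big(\lambda^{n+2}I(\alpha_2)+o(1)\big).
\]
In particular, for every $\alpha_2\in(0,1)$, the densities of a ground state are not radial when $\eps$ and $\eps^2/\beta$ are small enough.
\end{cor}

\begin{cor}\label{corAn}
Let $V=|Lx|^2$ with $L$ symmetric and positive definite, and let $\alpha_1=\alpha_2$. The minimisers of $P$ under the constraint $M(A)=1/2$ are exactly the half-ellipsoids $\D\cap\{x\cdot e>0\}$, where $e$ is an eigenvector for the smallest eigenvalue of $L$.
\end{cor}

The weighted perimeter was first derived in \cite{AR}, for the planar harmonic trap and $\beta_\eps\to+\infty$. Fixed $\beta$ was treated in \cite{GR}, whose hypothesis on $\eta_\eps$ rests on the estimates of \cite{IM,KS}. Goldman and Merlet \cite{GM} extended the analysis, again with $\beta$ fixed, to unequal intracomponent couplings. The length $\eps/\sqrt\beta$, which governs weak segregation, also appears in the work of Aftalion and Sandier \cite{AS} on rotating planar condensates in a bounded domain. Our proof of Theorem \ref{thG} uses the geodesic distance method of \cite{Mod,FT,Bal} in place of slicing (see \cite{Bou} for weighted energies). What has to be added is uniformity in $\beta$, which comes from Lemma \ref{lemPhi}.

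Much less was known about \eqref{iso}. Symmetry breaking was proved for $\alpha$ in an interval around $1/2$, in \cite{AR} for $n=2$ and in \cite{GR} for $n=1,3$. In the plane, regularity and the existence of a symmetrised minimiser were observed in \cite{GM}. The competitors compared in \cite{AR} are circular sectors and a disc surrounded by an annulus. By Theorem \ref{thS}, neither is optimal when $\alpha\ne1/2$. Among related problems, Rosales \cite{Ros} restricts the topology of isoperimetric boundaries in a ball with a single positive radial weight. The half-plane with two power weights, which models \eqref{iso} near $\partial B$ for $n=2$, is treated in \cite{ABCMP}.

Like Chambers \cite{Cha}, we symmetrise and then compare the curvature of the generating curve with that of the tangent circle centred on the axis. The new point is that, for the weights in \eqref{iso}, the difference of these two curvatures and the support function solve a system with invariant regions. This excludes closed interfaces and gives convexity. A similar structure for the difference of two solutions gives uniqueness.

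We leave three points open. We have no closed formula for $A_\alpha$ when $n\ge3$ and $\alpha\neq1/2$. We do not treat anisotropic harmonic traps with unequal masses. Finally, we do not decide whether the second sentence of Hypothesis \ref{hyp}, used only in Lemma \ref{lemapp}, can be dropped.

Section \ref{S2} collects the tools from geometric measure theory. Sections \ref{S3} and \ref{S4} deal with $\eta_\eps$ and with the surface tension. Theorem \ref{thG} is proved in Section \ref{S5}, and Theorem \ref{thS} and the corollaries in Section \ref{S6}.

\section{Notation}\label{S2}

We write $B_r(x)$ for the open ball of centre $x$ and radius $r$, and $B_r=B_r(0)$. The constant $C$ may change from one occurrence to the next. Sets which differ by a null set are identified. We refer to \cite{Mag} for sets of finite perimeter, and denote by $\partial^*A$ the reduced boundary and by $\nu$ the outer normal.

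\subsection{Spherical symmetrisation}

Let $n\ge2$. The symmetral $A^*$ of a set $A$ is obtained by replacing each slice $A\cap\partial B_r$ by the spherical cap of equal area centred at $re_1$. Let $\theta(r)\in[0,\pi]$ be the angular radius of this cap. We use the following form of \cite[Theorems 1.1 and 1.2]{CPS}.

\begin{theo}\label{thCPS}
Let $A$ be a bounded set of finite perimeter. Then $A^*$ has finite perimeter and, for every Borel set $J\subset(0,\infty)$,
\[
|D\1_{A^*}|(\{|x|\in J\})\le|D\1_A|(\{|x|\in J\}).
\]
Suppose that $\theta$ is smooth with values in $(0,\pi)$ on an interval $(a,R)$, and vanishes outside it. If $A$ and $A^*$ have the same perimeter, then $A=OA^*$ for some $O\in O(n)$.
\end{theo}

\subsection{Regularity}\label{S2reg}

Problem \eqref{iso} is the isoperimetric problem on $B$ for the metric $(1-|x|^2)^{-1}dx^2$ with the smooth positive density $(1-|x|^2)^{1+n/2}$. The usual interior regularity theory therefore applies, see \cite[Section 3.10]{Mor} and \cite{Mag}. The boundary in $B$ of a minimiser is a smooth hypersurface outside a closed singular set of Hausdorff dimension at most $n-8$, which is empty if $n\le7$. Its tangent cones are perimeter minimising, and a point at which some tangent cone is a half-space is regular.

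\section{The ground state $\eta_\eps$ and the energy $\F_{\eps,\beta}$}\label{S3}

The function $\eta_\eps$ solves
\begin{equation}\label{GP}
\eps^2\Delta\eta_\eps=(\eta_\eps^2+V-\mu_\eps)\eta_\eps
\end{equation}
for some $\mu_\eps\in\R$. Since $V$ is continuous, $\eta_\eps$ is of class $C^1$ and $\Delta\eta_\eps$ is continuous.

\begin{prop}\label{propeta}
If $V\geq0$ is continuous and tends to $+\infty$ at infinity, then $\eta_\eps\to\sqrt\rho$ uniformly on $\R^n$ and in $L^2(\R^n)$.
\end{prop}

\begin{proof}
For $\|\eta\|_2=1$ we have
\[
2\eps^2E_\eps(\eta)=\lambda^2-\frac12\int\rho^2+\int\eps^2|\nabla\eta|^2+\frac12(\eta^2-\rho)^2+(V-\lambda^2)_+\eta^2 .
\]
Comparing with normalised approximations of $\sqrt\rho$ in $C_c^\infty(\D)$, we see that the last integral tends to zero for $\eta=\eta_\eps$. Testing \eqref{GP} with $\eta_\eps$ then gives
\[
\mu_\eps=\lambda^2+\int\eps^2|\nabla\eta_\eps|^2+\eta_\eps^2(\eta_\eps^2-\rho)+(V-\lambda^2)_+\eta_\eps^2\longrightarrow\lambda^2 .
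\]
Fix $\delta>0$. Let $R>0$ be such that $\rho$ oscillates by at most $\delta$ on every ball of radius $R$, and let $\eps$ be so small that $|\mu_\eps-\lambda^2|\le\delta$. Fix $x_0\in\R^n$.

Let $\chi:=1-|x-x_0|^2/R^2$, and let $s$ be the maximum of $\chi\eta_\eps$ on $B_R(x_0)$. At a point where it is attained,
$\Delta\eta_\eps\le s\Delta(1/\chi)\le CR^{-2}\chi^{-2}\eta_\eps$. With \eqref{GP} and $\lambda^2-V\le\rho$, this yields
\[
\eta_\eps(x_0)^2\le s^2\le\rho(x_0)+2\delta+C\eps^2R^{-2}.
\]
For the lower bound we may assume $\rho(x_0)>\delta$, so that $\lambda^2-V=\rho$ on $B_R(x_0)$. Let $\zeta$ be the first Dirichlet eigenfunction of this ball, with $\zeta(x_0)=\max\zeta=1$, and let $x_1$ minimise $\eta_\eps/\zeta$. At $x_1$ we have $\Delta\eta_\eps\ge-CR^{-2}\eta_\eps$, and so
\[
\eta_\eps(x_0)^2\ge\eta_\eps(x_1)^2\ge\rho(x_0)-2\delta-C\eps^2R^{-2}.
\]
This proves uniform convergence. Convergence in $L^2$ follows because $\|\eta_\eps\|_2=\|\sqrt\rho\|_2$.
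\end{proof}

We recall the splitting of the energy used in \cite{AR,GR}, which goes back to \cite{LM}. If $u=\eta_\eps w$ has compact support, testing \eqref{GP} with $\eta_\eps|w|^2$ gives
\[
\int\eps^2|\nabla u|^2+(V+\eta_\eps^2-\mu_\eps)|u|^2=\eps^2\int\eta_\eps^2|\nabla w|^2 .
\]
Multiplying $w$ by cut-off functions at scale $R\to\infty$ extends this to all admissible $w$, both sides being possibly infinite. For such $w$ it follows that
\begin{equation}\label{split}
\E_{\eps,\beta}(\eta_\eps w)=E_\eps(\eta_\eps)+\F_{\eps,\beta}(w).
\end{equation}

\section{The surface tension, uniformly in $\beta$}\label{S4}

Let $d_\beta$ be the distance on $\Q$ obtained by minimising the length $\int\sqrt{W_\beta(\gamma)}|\gamma'|$ over Lipschitz paths. Young's inequality gives $\sig_\beta\ge d_\beta(e_1,e_2)$. Conversely, take a path from $e_1$ to $e_2$ and parametrise it so that $|\gamma'|^2=W_\beta(\gamma)+\delta^2$. This gives a Lipschitz profile, constant outside a bounded interval, whose energy tends to the length of the path as $\delta\to0$. Thus $\sig_\beta=d_\beta(e_1,e_2)$.

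The quarter of the unit circle has length $\sqrt\beta/2$, and the path along the two axes has length $2\sqrt2/3$. On the other hand, the computation in the proof of \cite[Proposition 4.2]{GR} shows that a profile with $m:=\inf|\gamma|\le1$ has energy at least
\[
\tfrac{\sqrt2}3(1-m)^2(2+m)+\tfrac{\sqrt\beta}2m^3 .
\]
Hence, for almost optimal profiles, $m\to1$ as $\beta\to0$ and $m\to0$ as $\beta\to+\infty$. We recover the known facts \cite{GR,GM}
\begin{equation}\label{sigfacts}
0<\sig_\beta\le\min\Big\{\frac{\sqrt\beta}2,\frac{2\sqrt2}3\Big\},\qquad
\lim_{\beta\to0}\frac{\sig_\beta}{\sqrt\beta}=\frac12,\qquad\lim_{\beta\to+\infty}\sig_\beta=\frac{2\sqrt2}3 .
\end{equation}
As an infimum of nondecreasing affine functions of $\beta$, $\sig_\beta$ is nondecreasing and concave, hence continuous. In particular $\beta_\eps/\eps^2\to+\infty$ implies $\ell_\eps\to0$. Setting $\Wh_\beta:=W_\beta/\sig_\beta^2$, we have
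\begin{equation}\label{norm}
\ell_\eps\F_{\eps,\beta_\eps}(w)=\frac12\int_{\R^n}\ell_\eps\eta_\eps^2|\nabla w|^2+\frac{\eta_\eps^4}{\ell_\eps}\Wh_{\beta_\eps}(w)\,dx .
\end{equation}

\begin{lem}\label{lemPhi}
Let $\Phi_\beta:=\min\{1,d_\beta(e_1,\cdot)/\sig_\beta\}$. There is a universal constant $C$ such that, for all $\beta>0$ and $z\in\Q$,
\[
|\Phi_\beta(z)-\1_{\{z_2>z_1\}}|^2+\operatorname{dist}(z,\{e_1,e_2\})^2\le C\,\Wh_\beta(z).
\]
\end{lem}

\begin{proof}
By \eqref{sigfacts}, $\Wh_\beta\ge W_1$. In $\Q$, the function $W_1$ vanishes only at $e_1$ and $e_2$. These zeros are nondegenerate and the growth is quartic, so the second term is controlled. The first term is controlled when $|z|\notin[1/2,2]$, since then $W_1(z)\ge9/32$.

Suppose that $1/2\le|z|\le2$ and $z_1\ge z_2$. Go radially from $z$ to $z/|z|$, and then along the unit circle to $e_1$. This path has Euclidean length at most $2$, and $W_\beta\le16W_\beta(z)$ on it. Therefore $\Phi_\beta(z)\le8\Wh_\beta(z)^{1/2}$. If $z_2>z_1$, argue in the same way with $e_2$ and use $d_\beta(e_1,z)\ge\sig_\beta-d_\beta(e_2,z)$.
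\end{proof}

\begin{lem}\label{lemprof}
Let $\beta_\eps\to\beta_0\in[0,+\infty]$ and $\delta>0$. There are $T>0$ and a Lipschitz map $\gamma:\R\to\Q$, equal to $e_1$ on $(-\infty,-T]$ and to $e_2$ on $[T,+\infty)$, such that
\[
\limsup_{\eps\to0}\frac12\int_\R|\gamma'|^2+\Wh_{\beta_\eps}(\gamma)\,dt\le1+\delta .
\]
If $\beta_0=0$, we may also require $|\gamma|\equiv1$.
\end{lem}

\begin{proof}
If $0<\beta_0<\infty$, then $\Wh_{\beta_\eps}\to\Wh_{\beta_0}$ locally uniformly, and we choose an almost minimal path for $\Wh_{\beta_0}$. If $\beta_0=0$, we choose the quarter circle, on which $\Wh_{\beta_\eps}\to4z_1^2z_2^2$ uniformly. If $\beta_0=+\infty$, we choose the path along the axes, on which $\Wh_{\beta_\eps}\to\frac9{16}(1-|z|^2)^2$ uniformly. In the last two cases the length for the limiting potential equals $1$. It remains to parametrise the path as at the beginning of this section.
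\end{proof}

\section{$\Gamma$-convergence for $\beta_\eps\gg\eps^2$}\label{S5}

We now prove Theorem \ref{thG}.

\subsection{Compactness and lower bound}

\begin{proof}[Proof of Theorem \ref{thG} (i)]
Let $z_\eps:=\Phi_{\beta_\eps}(w_\eps)\in[0,1]$ and $A_\eps:=\D\cap\{w_{\eps,2}>w_{\eps,1}\}$. Since $|\nabla z_\eps|\le\Wh_{\beta_\eps}(w_\eps)^{1/2}|\nabla w_\eps|$, \eqref{norm} and Young's inequality give
\begin{equation}\label{MM}
\ell_\eps\F_{\eps,\beta_\eps}(w_\eps)\ge\int_\D\eta_\eps^3|\nabla z_\eps|\,dx .
\end{equation}
Let $\Omega\Subset\D$ be open. By Proposition \ref{propeta}, $\eta_\eps/\sqrt\rho\to1$ uniformly on $\Omega$. Hence $z_\eps$ is bounded in $BV(\Omega)$, and Lemma \ref{lemPhi} shows that
\[
\int_\Omega|z_\eps-\1_{A_\eps}|^2+|w_\eps-w_{A_\eps}|^2\,dx\le C\int_\Omega\Wh_{\beta_\eps}(w_\eps)\,dx\le C_\Omega\ell_\eps\to0 .
\]
Along a subsequence, $z_\eps$ therefore converges in $L^1_\loc(\D)$ to some $\1_A$, and $w_\eps\to w_A$ in $L^2_\loc(\D)$. By \eqref{MM} and lower semicontinuity, the lower limit of the energies is at least $\int_\Omega\rho^{3/2}|D\1_A|$. Letting $\Omega$ exhaust $\D$ gives the lower bound.

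Finally, $\eta_\eps w_\eps\to\sqrt\rho\,w_A$ in $L^2_\loc(\D)$, and all these maps have norm one in $L^2(\R^n)$. No mass can thus be lost, and the convergence holds in $L^2(\R^n)$. Passing to the limit in \eqref{mass} gives $M(A)=\alpha_2$.
\end{proof}

\subsection{Upper bound}

We first move the interface away from $\partial\D$, keeping one parameter with which to adjust the mass.

\begin{lem}\label{lemapp}
Let $M(A)=\alpha_2$, $P(A)<\infty$ and $\delta>0$. There are a smooth open set $G\Subset\D$, a field $Y\in C_c^\infty(\D;\R^n)$ with flow $\Psi_t$, and $t_*>0$ such that the sets $G_t:=\Psi_t(G)$, $|t|\le t_*$, satisfy
\[
P(G_t)\le P(A)+\delta,\qquad|G_t\triangle A|\le\delta,\qquad M(G_{-t_*})<\alpha_2<M(G_{t_*}).
\]
\end{lem}

\begin{proof}
We may assume $P(A)>0$. Indeed, if $P(A)=0$, then $A$ and $\D\setminus A$ each contain a component of $\D$. In these components choose two small balls of equal mass, lying where $\rho$ is small. Removing the first from $A$ and adding the second makes $P$ positive and arbitrarily small.

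Since $P(A)>0$, there is $Y\in C_c^\infty(\D;\R^n)$ with $\int_{\partial^*A}\rho\,Y\cdot\nu>0$. This integral is the derivative of $M(\Psi_tA)$ at $t=0$, so $M(\Psi_{-t_*}A)<\alpha_2<M(\Psi_{t_*}A)$ for small $t_*$. As $t\to0$ we also have $|\Psi_tA\triangle A|\to0$, and $P(\Psi_tG)\le(1+o(1))P(G)$ uniformly in $G$. After fixing $t_*$ small, it is thus enough to find smooth sets $G\Subset\D$ with $|G\triangle A|$ and $(P(G)-P(A))_+$ arbitrarily small.

We claim that there are sets $U\Subset\D$ of finite perimeter with $|\D\setminus U|$ and $P(U)$ arbitrarily small. If $V\in BV_\loc$, take $U=\{\rho>s\}$. Its perimeter is integrable in $s$ by the coarea formula, so $P(U)=s^{3/2}\HH(\partial^*U)\to0$ along a sequence $s\to0$. If $\HH(\partial\D)<\infty$, cover $\partial\D$ by finitely many balls centred on $\partial\D$, with arbitrarily small radii $r_i$ and $\sum r_i^{n-1}\le C$. Remove their closures from $\D$. The resulting set has bounded perimeter, and $\rho$ is uniformly small on its boundary. This proves the claim.

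Now $A\cap U$ has finite perimeter and $P(A\cap U)\le P(A)+P(U)$. By \cite[Theorem 13.8]{Mag}, it is the $L^1$ limit of smooth sets which lie in a fixed compact subset of $\D$ and whose perimeter measures converge weakly to that of $A\cap U$. One of these sets is the required $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thG} (ii)]
It suffices to prove that
\[
\inf_{w\text{ admissible}}\Big(\|\eta_\eps w-\sqrt\rho\,w_A\|_2+\big(\ell_\eps\F_{\eps,\beta_\eps}(w)-P(A)\big)_+\Big)\longrightarrow0 .
\]
For this we may work along a subsequence for which $\beta_\eps\to\beta_0\in[0,+\infty]$. Fix a small $\delta>0$, take $\gamma$ and $G_t$ from Lemmas \ref{lemprof} and \ref{lemapp}, and write $\ell=\ell_\eps$. Let $g$ be a smooth function on $\R^n$, bounded between two positive constants, with $|g/\sqrt\rho-1|\le\delta$ on a compact neighbourhood of $\bigcup_t\partial G_t$ in $\D$. Let $d_t$ be the signed distance to $\partial G_t$, positive in $G_t$, and set
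\[
f_t:=g\,d_t,\qquad w^t:=\gamma(f_t/\ell).
\]
Outside the layer $\{|f_t|\le T\ell\}$, the map $w^t$ equals $e_1$ or $e_2$. Inside it, $|\nabla f_t|=g+O(\ell)$, and $\eta_\eps\le(1+C\delta)g$ for small $\eps$. By \eqref{norm} and the coarea formula,
\[
\ell\F_{\eps,\beta_\eps}(w^t)\le\frac{1+C\delta}2\int_{-T}^T\big(|\gamma'|^2+\Wh_{\beta_\eps}(\gamma)\big)(s)\int_{\{f_t=\ell s\}}g^3\,d\HH\,ds .
\]
The inner integral converges to $\int_{\partial G_t}g^3$, uniformly in $s$ and $t$. Hence, for small $\eps$ and all $|t|\le t_*$,
\begin{equation}\label{upper}
\ell\F_{\eps,\beta_\eps}(w^t)\le(1+C\delta)(P(A)+\delta).
\end{equation}

By Proposition \ref{propeta}, $\eta_\eps w^t\to\sqrt\rho\,w_{G_t}$ in $L^2(\R^n)$, uniformly in $t$. The quotient $\|\eta_\eps w_2^t\|_2^2/\|\eta_\eps w^t\|_2^2$ is continuous in $t$ and tends to $M(G_t)$. It therefore equals $\alpha_2$ for some $t=t_\eps$. With $c_\eps:=\|\eta_\eps w^{t_\eps}\|_2^{-1}$, the map $w:=c_\eps w^{t_\eps}$ is admissible.

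If $\beta_0=0$, then $|w^t|\equiv1$ and $c_\eps=1$. Otherwise $c_\eps^2=1+O(\ell)$ and $\sig_{\beta_\eps}$ is bounded below. For $z$ in the range of $\gamma$ and small $\eps$, we then have
\[
\Wh_{\beta_\eps}(c_\eps z)\le(1+\delta)\Wh_{\beta_\eps}(z)+C_\delta\ell^2 .
\]
Since $\int\eta_\eps^4\le C$, the last term adds only $O(\ell)$ to \eqref{norm}. In both cases $w$ satisfies \eqref{upper}, with a larger $C$, and $\limsup\|\eta_\eps w-\sqrt\rho\,w_A\|_2^2\le C\delta$. We conclude by letting $\delta\to0$.
\end{proof}

\subsection{Optimality of the range}

Let $\beta_\eps\le C\eps^2$. The constant map $(\sqrt{\alpha_1},\sqrt{\alpha_2})$ is admissible, and its energy $\F_{\eps,\beta_\eps}$ is bounded. By Proposition \ref{propeta}, minimisers are therefore bounded in $H^1_\loc(\D)$. If a sequence of them converged to $w_A$, then $\1_A$ would belong to $H^1_\loc(\D)$. It would be constant, because $\D$ is connected. But Fatou's lemma gives $M(A)\le\alpha_2<1$ and $M(\D\setminus A)\le\alpha_1<1$, a contradiction. The proof of Theorem \ref{thG} is complete.

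\section{Minimisers for the harmonic potential}\label{S6}

In this section $\rho=1-|x|^2$, and $P$ and $M$ are the corresponding functionals on $B$. Minimisers of \eqref{iso} exist by compactness in $BV_\loc(B)$. Until Section \ref{S6end} we assume $n\ge2$. Applying Theorem \ref{thCPS} to $A\cap B_R$ for $R<1$, we find $P(A^*)\le P(A)$. Thus the symmetral of a minimiser is a minimiser. We call a minimiser \emph{symmetric} if $A=A^*$.

\subsection{The generating curve}

Let $A$ be a symmetric minimiser and $\Sigma:=\partial A\cap B$. Then $\Sigma$ is smooth. Indeed, a singular point off the $x_1$-axis would generate a singular set of dimension $n-2$, which Section \ref{S2reg} excludes. At a point of the axis, a tangent cone is a minimising cone of revolution, smooth off the axis for the same reason. It meets the unit sphere along minimal parallels, that is, along the equator. So it is a half-space.

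Let $H$ be the sum of the principal curvatures of $\Sigma$, and let $p:=x\cdot\nu$. The first variation gives a constant $\Lambda$ such that
\begin{equation}\label{EL}
\rho^{1/2}H-3\rho^{-1/2}p=\Lambda\qquad\text{on }\Sigma .
\end{equation}
Replacing $A$ by the mirror image of its complement changes $(\alpha,\Lambda)$ into $(1-\alpha,-\Lambda)$. We may thus assume $\Lambda\ge0$.

We call \emph{arc} a connected component of the intersection of $\Sigma$ with the half-plane $\{(x_1,y,0,\dots,0):y>0\}$. We parametrise it by arc length as $X(s)=(x_1,y)=r(\cos\theta,\sin\theta)$, oriented so that
\[
X'=(\cos\psi,\sin\psi),\qquad\nu=(-\sin\psi,\cos\psi).
\]
Set $q:=X\cdot X'=rr'$, $\kappa:=-\psi'$ and $k:=\cos\psi/y$. Then $H=\kappa+(n-2)k$, and
\begin{equation}\label{frenet}
\begin{gathered}
p=-r\sin(\psi-\theta),\qquad q=r\cos(\psi-\theta),\qquad pk+q\,y'/y=1,\\
p'=\kappa q,\qquad q'=1-\kappa p,\qquad k'=(\kappa-k)\,y'/y .
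\end{gathered}
\end{equation}
By symmetry, $\Sigma$ meets the axis orthogonally, and $k$ tends to $\kappa$ there.

\begin{lem}\label{lemarc}
On every arc, $q>0$. The arc starts from a point $(a,0)$ with $|a|<1$ and $\psi(0)=\pi/2$. At its other end, either it returns to the axis inside $B$, or $r\to1$. Moreover, the arc is determined by $a$ and $\Lambda$.
\end{lem}

\begin{proof}
We first show that $\Sigma$ contains no sphere $\partial B_r$. Otherwise, passing to the complement if necessary, assume that $A$ lies on its inner side. Then \eqref{EL} reads $\Lambda=\Lambda(r)$, where $\Lambda(r):=(n-1)\rho^{1/2}/r-3r\rho^{-1/2}$. Deform the sphere into the radial graphs $r+t\zeta+O(t^2)$, keeping $M$ fixed. This is possible for $\zeta(e)=e\cdot e_1$, $e\in\partial B$, because $\zeta$ has mean zero. The second derivative of $P$ at $t=0$ equals that of $P-\Lambda M$, namely
\[
r^{n-1}\rho\int_{\partial B}\frac{\rho^{1/2}}{r^2}|\nabla\zeta|^2+\Lambda'(r)\zeta^2
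=-r^{n-1}\rho^{1/2}\Big(n+2+\frac{3r^2}\rho\Big)\int_{\partial B}\zeta^2<0 .
\]
This contradicts minimality.

Since $\1_A$ is nonincreasing in $\theta$, we have $q\ge0$. If $q$ vanished at a point of an arc, then $q'$ would vanish too, and \eqref{frenet} would give $\kappa=k=1/p$ there. The centred circle through this point would then solve \eqref{EL} with the same $\Lambda$ and the same Cauchy data. As \eqref{EL} is a regular ordinary differential equation in $\{y>0\}$, $\Sigma$ would contain a centred sphere. Hence $q>0$, and $r$ increases strictly along the arc. The description of the two ends follows, because $\Sigma$ is a smooth hypersurface which is closed in $B$.

Near its starting point the arc is a graph $x_1=f(y)$, and $j:=\cos\psi$ satisfies
\[
f(y)=a+\int_0^y\frac{j}{\sqrt{1-j^2}}\,dz,\qquad j(y)=\int_0^y\Big(\frac zy\Big)^{n-2}H\,dz .
\]
By \eqref{EL}, $H$ is a smooth function of $(z,f,j)$. Gronwall's lemma gives uniqueness near the axis, and hence along the whole arc.
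\end{proof}

By Lemma \ref{lemarc} we can use $t:=-\frac12\log\rho$ as a parameter. It runs through an interval $(t_0,t_1)$, with $t_1<\infty$ exactly when the arc returns to the axis. A dot denotes $\frac d{dt}=\frac\rho q\frac d{ds}$. We introduce
\[
\xi:=-\rho^{-1/2}p,\qquad K:=\rho^{1/2}k,\qquad Z:=\rho^{1/2}(\kappa-k),\qquad h:=\rho^{1/2}H=(n-1)K+Z .
\]
These functions are continuous on $[t_0,t_1)$, with $Z(t_0)=0$ and $\xi(t_0)=a/\sqrt{1-a^2}$. Equation \eqref{EL} becomes $h=\Lambda-3\xi$. From \eqref{frenet},
\begin{equation}\label{Sc}
S:=\frac{q^2}\rho=e^{2t}-1-\xi^2>0,\qquad c:=\frac{\dot y}y=\frac{1+\xi K}S,
\end{equation}
and
\begin{equation}\label{sys}
\dot\xi=\xi-K-Z,\qquad\dot K=-K+cZ,\qquad\dot Z=(n+2)K+3Z-3\xi-(n-1)cZ .
\end{equation}
The last equation follows from the first two and $Z=\Lambda-3\xi-(n-1)K$. Now set
\[
N:=\frac{n+2}{n-1}>1,\qquad\xi_-:=\frac\Lambda{n+2},\qquad\xi_+:=\frac{(n+2)\Lambda}{6n+3},\qquad\omega:=y^{n-1}e^{(N-3)t}.
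\]
If $\Lambda>0$, then $0<\xi_-<\xi_+<\Lambda/3$. Eliminating $K$ from \eqref{sys} gives
\begin{equation}\label{sys2}
\dot\xi=N(\xi-\xi_-)-\frac{n-2}{n-1}Z,\qquad\frac d{dt}(\omega Z)=3(N+1)\,\omega\,(\xi_+-\xi).
\end{equation}

\subsection{Convexity of the interface}

\begin{prop}\label{propcap}
Let $A$ be a symmetric minimiser with $\Lambda\ge0$. There is exactly one arc, and $t_1=+\infty$. If $\Lambda=0$, then $A=B\cap\{x_1>0\}$. If $\Lambda>0$, then $a>0$ and, on $(t_0,+\infty)$,
\begin{equation}\label{signs}
K>0,\qquad Z>0,\qquad\xi_-\le\xi<\Lambda/3,\qquad0<\theta<\psi<\pi/2 .
\end{equation}
In this case $A$ is a convex subset of $\{x_1>a\}$, and $\Sigma$ meets $\partial B$ orthogonally.
\end{prop}

\begin{proof}
Consider any arc. We claim that neither of the following can occur at a time $T\in[t_0,t_1)$:
\[
\text{(a)}\ \ \xi<\xi_-\text{ and }Z\ge0;\qquad\qquad\text{(b)}\ \ \xi\ge\xi_+,\ \xi>\xi_-\text{ and }Z\le0 .
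\]
Assume (a). As long as $\xi<\xi_-$, \eqref{sys2} shows that $\omega Z$ increases strictly. Hence $Z>0$ and $\frac d{dt}(\xi_--\xi)\ge N(\xi_--\xi)$, so that this situation persists up to $t_1$. If $t_1<\infty$, we contradict the fact that $\omega Z\to0$ at the axis. If $t_1=\infty$, then $|\xi|$ grows at least like $e^{Nt}$, whereas $|\xi|\le e^t$ by \eqref{Sc}. In case (b) we have $\dot\xi(T)>0$, so $\xi>\xi_+$ just after $T$. As long as this holds, $\omega Z$ decreases strictly and $\dot\xi\ge N(\xi-\xi_-)$. We reach the same contradiction.

Let $\Lambda=0$. The claim at $T=t_0$ gives $\xi(t_0)=0$, that is, $a=0$. The hyperplane $\{x_1=0\}$ solves \eqref{EL} with the same data. By Lemma \ref{lemarc}, it contains the arc.

Let $\Lambda>0$. The claim at $T=t_0$ gives $\xi_-\le\xi(t_0)<\xi_+$. Thus $a>0$, and $Z>0$ just after $t_0$. At a first zero of $Z$ in $(t_0,t_1)$ we would have $\frac d{dt}(\omega Z)\le0$, hence $\xi\ge\xi_+$, which is case (b). So $Z>0$ throughout. Since (a) is excluded, $\xi\ge\xi_->0$ throughout.

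We now have $p<0<q$, so \eqref{frenet} and continuity give $0<\psi-\theta<\pi/2$. In particular $\psi>0$. At the starting point, $(n-1)K=\Lambda-3\xi>0$. As long as $k>0$, we have $\psi\in(0,\pi/2)$, hence $y'>0$ and $k'=(\kappa-k)y'/y>0$. Therefore $k$ stays positive and $y$ increases along the whole arc. The arc cannot return to the axis, so $t_1=\infty$. Since $h=(n-1)K+Z>0$, we get $\xi<\Lambda/3$. This proves \eqref{signs}.

In both cases every arc crosses transversally all circles of radius close to $1$. As the slices of $A$ are caps, there is at most one arc, and there is one because $0<\alpha<1$. For $\Lambda>0$ we have $\kappa>k>0$ and $0<\psi<\pi/2$. The arc is then the graph $x_1=f(y)$ of an increasing, strictly convex function, and $A$ is the part of $B$ to the right of the surface it generates. Finally, $x\cdot\nu=-\rho^{1/2}\xi\to0$ at $\partial B$.
\end{proof}

\subsection{Comparison of two interfaces}

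The coefficient $c$ in \eqref{sys} depends on the solution. The next estimate is what allows us to compare two arcs nonetheless.

\begin{lem}\label{lembound}
If $\Lambda>0$, then $\xi Z<NS$ on $(t_0,+\infty)$.
\end{lem}

\begin{proof}
Let $G:=NS-\xi Z$. From \eqref{Sc} and \eqref{sys},
\begin{align*}
\dot S&=2+2S+2\xi(K+Z),\\
\tfrac d{dt}(\xi Z)&=(n+2)\xi K+4\xi Z-3\xi^2-Z(K+Z)-(n-1)c\,\xi Z .
\end{align*}
We substitute $c\,\xi Z=N(1+\xi K)-cG$ and $NS=G+\xi Z$, and obtain
\[
\dot G+\big((n-1)c-2\big)G=(n+1)N+2N\xi K+2(N-1)\xi Z+3\xi^2+Z(K+Z).
\]
The right-hand side is positive by \eqref{signs}. So $y^{n-1}e^{-2t}G$ is strictly increasing, and it vanishes at $t_0$.
\end{proof}

Consider now two symmetric minimisers $A^1$ and $A^2$, possibly for different values of $\alpha$, with $\Lambda_1,\Lambda_2>0$. We write $[f]:=f_2-f_1$, where both functions are evaluated at the same $t$, that is, at the same distance from the origin.

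\begin{lem}\label{lemcomp}
There is no time $T$, at which both closed arcs are defined, such that
\[
[\xi]\le0,\qquad[h]\ge0,\qquad[Z]\ge0,\qquad([\xi],[h])\ne(0,0).
\]
The same holds with the three inequalities reversed.
\end{lem}

\begin{proof}
The second statement follows from the first by exchanging the two arcs. Suppose that such a time $T$ exists. By \eqref{sys},
\begin{equation}\label{dxi}
\frac d{dt}[\xi]=[\xi]-\frac{[h]+(n-2)[Z]}{n-1},\qquad\frac d{dt}[h]=-3\frac d{dt}[\xi].
\end{equation}
The first derivative is negative at $T$. Hence $[\xi]<0<[h]$ on some maximal interval $(T,T')$. There $0<\xi_2<\xi_1$ and $S_2>S_1>0$. Since $K_1>0$, \eqref{Sc} gives
\[
[c]\le\frac{1+\xi_2K_2}{S_2}-\frac{1+\xi_2K_1}{S_2}=\frac{\xi_2}{S_2}\,\frac{[h]-[Z]}{n-1}.
\]
Let $m:=\xi_2Z_2/S_2$, so that $0<m<N$ by Lemma \ref{lembound}. The last equation of \eqref{sys} can be written as $\dot Z=Nh-3\xi+(3-N)Z-(n-1)cZ$. Using $[cZ]=c_1[Z]+Z_2[c]$, we find
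\[
\frac d{dt}[Z]\ge(N-m)[h]-3[\xi]+\big(3-N+m-(n-1)c_1\big)[Z].
\]
The first two terms on the right are positive. Consequently
\[
y_1^{n-1}\exp\Big(-\int_T^t(3-N+m)\Big)\,[Z]
\]
is strictly increasing on $(T,T')$. It is continuous and nonnegative at $T$, even if $T$ is the initial time of one of the arcs. Thus $[Z]>0$ on $(T,T')$, and \eqref{dxi} shows that $\frac d{dt}[\xi]\le[\xi]<0$ and that $[h]$ increases. It follows that $T'=\infty$ and $[\xi]\to-\infty$. This is impossible, since $\xi_1$ and $\xi_2$ are bounded by \eqref{signs}.
\end{proof}

\begin{prop}\label{propnest}
If $a_1=a_2$, then $A^1=A^2$. If $a_1<a_2$, then $A^2\subset A^1$ and $M(A^2)<M(A^1)$.
\end{prop}

\begin{proof}
Let $a_1=a_2$. At the common initial time, $[\xi]=[Z]=0$ and $[h]=[\Lambda]$. Lemma \ref{lemcomp} gives $[\Lambda]=0$, and the arcs coincide by Lemma \ref{lemarc}.

Let $a_1<a_2$, and let $T$ be the initial time of the second arc. At $T$ we have $S_2=0<S_1$, so $[\xi]>0$, and $[Z]=-Z_1<0$. By Lemma \ref{lemcomp}, $[h]>0$ at $T$. Therefore
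\[
[\Lambda]=[h]+3[\xi]>0\qquad\text{and}\qquad(n-1)[K]=[h]-[Z]>0\quad\text{at }T .
\]
We claim that $[h]$ and $[K]$ remain positive. Otherwise, let $T'>T$ be the first time at which one of them vanishes.

If $[h]=0$ at $T'$, then $[\xi]=[\Lambda]/3>0$ and $[Z]=-(n-1)[K]\le0$, which Lemma \ref{lemcomp} forbids. Hence $[K]=0<[h]$ at $T'$. Then $[Z]=[h]>0$, and Lemma \ref{lemcomp} forces $[\xi]>0$. By \eqref{Sc}, $c_2>c_1>0$ at $T'$, and \eqref{sys} gives
\[
\frac d{dt}[K]=c_2Z_2-c_1Z_1>0\qquad\text{at }T'.
\]
This cannot happen at a first zero of $[K]$. The claim follows, and so $k_2>k_1$ for all $r\in[a_2,1)$.

Each set has the form $A^i=\{a_i<r<1,\ \theta<\theta_i(r)\}$, with $d\theta_i/dr=\tan(\psi_i-\theta_i)/r$. At $r=a_2$ we have $\theta_2=0<\theta_1$. At a first radius where $\theta_2=\theta_1$, we would have $d\theta_2/dr\ge d\theta_1/dr$, hence $\psi_2\ge\psi_1$. Since $y_2=y_1$ there, this gives $k_2\le k_1$, a contradiction. Thus $\theta_2<\theta_1$ on $[a_2,1)$.
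\end{proof}

\subsection{Proofs of Theorem \ref{thS} and of the corollaries}\label{S6end}

\begin{proof}[Proof of Theorem \ref{thS}]
\emph{Symmetric minimisers, $n\ge2$.} By Proposition \ref{propcap} and its mirror image, a symmetric minimiser has $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$ according to whether $\Lambda>0$, $\Lambda=0$ or $\Lambda<0$. For $\alpha=1/2$ it is therefore the half-ball. For $\alpha<1/2$, Proposition \ref{propnest} shows that it is unique and increases with $\alpha$. The case $\alpha>1/2$ follows by taking complements. We call this set $A_\alpha$. It satisfies (i) and (ii).

\emph{Arbitrary minimisers, $n\geq2$.} Let $A$ be a minimiser, with $\alpha\le1/2$. Then $A^*=A_\alpha$ and $P(A)=P(A^*)$. As $\rho$ is radial and positive in $B$, the inequality of Theorem \ref{thCPS} is an equality for every Borel set $J\subset(0,1)$. For almost every $R\in(a,1)$, the sets $A\cap B_R$ and $A_\alpha\cap B_R$ then have the same perimeter in $\R^n$. The angular radius $\theta(r)$ of $A_\alpha$ is smooth, with values in $(0,\pi/2]$, on $(a,1)$, and it vanishes for $r<a$. The second part of Theorem \ref{thCPS} gives $A\cap B_R=O_R(A_\alpha\cap B_R)$ with $O_R\in O(n)$. The vector $O_Re_1$ is the centre of the caps $A\cap\partial B_r$ for $a<r<R$, so it does not depend on $R$. Hence $A$ is a rotated copy of $A_\alpha$.

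\emph{The case $n=2$.} Let $a\in(0,1)$ and $b:=1-a^2$. The curve \eqref{hypo} has velocity $ib\cos\phi\,e^{-ia\phi}$. Along it,
\[
\rho=b\cos^2\phi,\qquad ds=b\cos\phi\,d\phi,\qquad p=-a\cos\phi,\qquad\kappa=\frac a{b\cos\phi},
\]
so it solves \eqref{EL} with $\Lambda=4a/\sqrt b$. On the other hand, for a minimiser with $\alpha<1/2$, \eqref{sys2} reads $\dot\xi=4(\xi-\Lambda/4)$. Since $\xi$ is bounded, $\xi\equiv\Lambda/4$, and evaluating at $t_0$ gives $\Lambda=4a/\sqrt b$. By Lemma \ref{lemarc}, the interface is \eqref{hypo}. Therefore
\[
P(A_\alpha)=b^{5/2}\int_{-\pi/2}^{\pi/2}\cos^4\phi\,d\phi=\frac{3\pi}8b^{5/2}.
\]
Away from the origin, $\rho$ is the divergence of $-\rho^2x/(4|x|^2)$, a field which vanishes on $\partial B$. Hence
\[
M(A_\alpha)=\frac a4\int_{-\pi/2}^{\pi/2}\frac{b^3\cos^6\phi}{1-b\cos^2\phi}\,d\phi
=\frac\pi4\Big(1-a\Big(1+\frac b2+\frac{3b^2}8\Big)\Big)=\frac\pi2\cdot\frac{15}{16}\int_a^1(1-s^2)^2ds .
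\]
As $M(B)=\pi/2$, this proves (iii) for $\alpha<1/2$. The other cases follow from (i).

\emph{The case $n=1$.} Use the coordinate $s=M((-1,x))/M(B)\in(0,1)$, and let $J(s):=\rho(x)^{3/2}$. Then $J'(s)=-3M(B)\,x\rho^{-1/2}$ is strictly decreasing. So $J$ is strictly concave and symmetric about $1/2$, and $J(0)=0$. Let $A$ be a competitor with $\alpha\le1/2$. Let $d_-$ be the last jump point of $\1_A$ in $(0,1/2]$, and $1-d_+$ the first one in $(1/2,1)$, with $d_\pm=0$ if there is none. The function $\1_A$ is constant between these points, so $d_-+d_+\ge\alpha$. Consequently
\[
P(A)\ge J(d_-)+J(d_+)\ge J(\alpha).
\]
Equality holds exactly when there is a single jump, at $\alpha$ or at $1-\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGS}]
By \eqref{split}, the maps $(|u_{1,\eps}|,|u_{2,\eps}|)/\eta_\eps$ minimise $\F_{\eps,\beta_\eps}$. By Theorem \ref{thG}, the normalised minimal energies converge to the minimum of the limiting problem. Moreover, every subsequence has a further subsequence which converges, in the sense of \eqref{conv}, to a minimiser of that problem. The dilation by $\lambda$ multiplies both functionals in \eqref{iso} by $\lambda^{n+2}$. The first two assertions thus follow from Theorem \ref{thS}. If the last one failed, there would be radial ground states along a sequence with $\eps\to0$ and $\eps^2/\beta_\eps\to0$. Then $A_{\alpha_2}$ would be radial, which it is not.
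\end{proof}

\begin{proof}[Proof of Corollary \ref{corAn}]
The map $x\mapsto Lx/\lambda$ sends $\D$ onto $B$, and it sends $A$ onto a set $A'$ which is a competitor in \eqref{iso} for $\alpha=1/2$. Let $l$ be the smallest eigenvalue of $L$. The weighted perimeter of $A$ in $\D$ equals
\[
\frac{\lambda^{n+2}}{\det L}\int_{\partial^*A'\cap B}(1-|x|^2)^{3/2}\,|L\nu|\,d\HH\ \ge\ \frac{\lambda^{n+2}}{\det L}\;l\,I(1/2).
\]
By Theorem \ref{thS}, equality holds exactly when $A'$ is a half-ball whose normal satisfies $L\nu=l\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Aftalion and J. Royo-Letelier, A minimal interface problem arising from a two component Bose--Einstein condensate via $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 52 (2015), 165--197.

\bibitem{AS} A. Aftalion and E. Sandier, Vortex patterns and sheets in segregated two component Bose--Einstein condensates, \emph{Calc. Var. Partial Differential Equations} 59 (2020).

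\bibitem{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo and M. R. Posteraro, Some isoperimetric inequalities with respect to monomial weights, arXiv:1907.03659.

\bibitem{Bal} S. Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 67--90.

\bibitem{Bou} G. Bouchitt\'e, Singular perturbations of variational problems arising from a two-phase transition model, \emph{Appl. Math. Optim.} 21 (1990), 289--314.

\bibitem{CPS} F. Cagnetti, M. Perugini and D. St\"oger, Rigidity for perimeter inequality under spherical symmetrisation, \emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1908.04865.

\bibitem{Cha} G. R. Chambers, Proof of the log-convex density conjecture, \emph{J. Eur. Math. Soc.} 21 (2019), 2301--2332.

\bibitem{FT} I. Fonseca and L. Tartar, The gradient theory of phase transitions for systems with two potential wells, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 89--102.

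\bibitem{GM} M. Goldman and B. Merlet, Phase segregation for binary mixtures of Bose--Einstein condensates, \emph{SIAM J. Math. Anal.} 49 (2017); arXiv:1505.07234.

\bibitem{GR} M. Goldman and J. Royo-Letelier, Sharp interface limit for two components Bose--Einstein condensates, \emph{ESAIM Control Optim. Calc. Var.} 21 (2015), 603--624; arXiv:1401.1727.

\bibitem{IM} R. Ignat and V. Millot, The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate, \emph{J. Funct. Anal.} 233 (2006), 260--306.

\bibitem{KS} G. Karali and C. Sourdis, The ground state of a Gross--Pitaevskii energy with general potential in the Thomas--Fermi limit, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 439--523.

\bibitem{LM} L. Lassoued and P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999), 1--26.

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

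\bibitem{Mod} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{Mor} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.

\bibitem{Ros} C. Rosales, Stable capillary hypersurfaces and the partitioning problem in balls with radial weights, arXiv:2211.16400.

\end{thebibliography}

\end{document}
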